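\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dimH}{\dim_H}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\slope}{slope}

\title[Exceptional directions by Baire category]{Baire category makes all hyperarithmetic directions exceptional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Greenberg and Turetsky: some $\Pi^0_2$ subset of the unit square has Hausdorff dimension~1, although each of its projections in a hyperarithmetic direction has dimension~0. We write a list of directions into the slope of a ray, and let the Baire category theorem choose a point on that ray. The proof needs no multi-scale construction, Kolmogorov complexity or Harrison order.
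\end{abstract}

\maketitle

\section{Introduction}

Marstrand's Projection Theorem says that a typical orthogonal projection of a reasonable planar set has the largest Hausdorff dimension it could have.

\begin{theorem}[Marstrand~\cite{Marstrand}]\label{thm:marstrand}
If $B\subseteq\R^2$ is analytic, then almost every unit vector $\vec e$ satisfies
\[
  \dimH(\Proj_{\vec e}(B))=\min\{1,\dimH(B)\}.
\]
\end{theorem}

A direction for which the equality fails is called \emph{exceptional} for~$B$. The many developments of this theorem are surveyed in~\cite{Falconer:survey}; we mention three.

One concerns the hypothesis on~$B$. Under the Continuum Hypothesis, Davies~\cite{Davies} showed that it cannot simply be dropped. Under $V=L$ there are even co-analytic counterexamples, by work of Richter~\cite{Richter} and, independently, of Slaman and Stull. On the positive side, N.~Lutz and Stull~\cite{LutzStull} extended the theorem to all sets whose Hausdorff and packing dimensions agree.

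A second concerns the set of exceptional directions. Bounds on its size go back to Kaufman~\cite{Kaufman}, and sharp ones are due to Ren and Wang~\cite{RenWang}. It has long been known that this set can contain any prescribed countable set of directions; see~\cite{CoenEtAl} for a strong form of this.

The third is effective: if $B$ has a simple lightface definition, how much algorithmic randomness keeps a direction from being exceptional? Greenberg and Turetsky~\cite{GT} proved that a single $\Pi^0_2$ set can have every hyperarithmetic direction exceptional (Theorem~\ref{thm:main} below), and drew the following conclusion.

\begin{theorem}[Greenberg and Turetsky~\cite{GT}]
Some $\Pi^0_2$ planar set of Hausdorff dimension~1 has, for each $\alpha<\omega_1^{ck}$, a projection of dimension~0 in an $\alpha$-random direction.
\end{theorem}

\begin{proof}
Take the set from Theorem~\ref{thm:main}. Chaitin's $\Omega$ relative to $\emptyset^{(\alpha)}$ is both $\alpha$-random and hyperarithmetic; use it as the angle.
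\end{proof}

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}. The proof in~\cite{GT} builds, one scale at a time, an effectively closed set for each jump structure on a Harrison order, and estimates dimensions by Kolmogorov complexity and the point-to-set principle. We avoid that construction by two observations. First, the final set only has to be $\Pi^0_2$, so we may simply \emph{require} the relevant projections of a point to lie in a fixed dense $\Pi^0_2$ set of dimension~0. Second, if the list of directions is read from the slope of the point, then the list is constant along each ray from the origin, and Baire's theorem finds a point on the ray that meets all the requirements. The dimension of the set then comes from the slopes alone.

Several ingredients are borrowed. The idea of making a point carry, in a sparse set of binary digits, a member of a $\Pi^0_2$ class that lists the hyperarithmetic directions is from~\cite{GT}. Letting the angle supply the dimension, while the radius is chosen to make countably many projections small, is the plan of Richter's construction~\cite{Richter}. Our use of category is that of Erd\H{o}s~\cite{Erdos} for sums and products of Liouville numbers; see~\cite{KTW} for versions with countably many conditions.

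\section{Preliminaries}

All pointclasses are lightface.

\begin{definition}
By a \emph{direction} we mean an element $\vec e$ of the unit circle $S^1$. For $B\subseteq\R^2$ we write $\Proj_{\vec e}(B)=\{p\cdot\vec e: p\in B\}$.
\end{definition}

\begin{notation}
For $X\in2^\omega$, let $\vec u(X)=(\cos2\pi\gamma,\sin2\pi\gamma)$, where $\gamma=\sum_nX(n)2^{-n-1}$. The $i$th \emph{column} of $Y\in 2^\omega$ is $Y^{[i]}=\{n:\langle i,n\rangle\in Y\}$.
\end{notation}

The map $\vec u\colon 2^\omega\to S^1$ is computable. Each hyperarithmetic direction is $\vec u(X)$ for some hyperarithmetic~$X$, since a direction computes a binary expansion of its normalised angle~$\gamma$.

If a function $f$ is computable on a set $D$, then the preimage of a $\Sigma^0_1$ set is, uniformly, the intersection of $D$ with a $\Sigma^0_1$ set. Hence if $D$ and $C$ are $\Pi^0_2$, so is $\{p\in D:f(p)\in C\}$, uniformly in indices for $f$, $D$ and~$C$. We use this without further comment.

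\subsection{Hyperarithmetic Quantifiers}

We need two textbook results of effective descriptive set theory, both due to Kleene.

\begin{fact}\label{fact:kleene}\leavevmode
\begin{enumerate}
\item If $A\subseteq2^\omega\times2^\omega$ is $\Pi^1_1$, then so is the set of $Y$ such that $(X,Y)\in A$ for some hyperarithmetic~$X$.
\item Every $\Sigma^1_1$ subset of $2^\omega$ has the form $\{Y:\exists W\,(Y,W)\in P\}$ for a $\Pi^0_2$ set $P\subseteq2^\omega\times2^\omega$.
\end{enumerate}
\end{fact}

Item (1) is the theorem on restricted quantification; see~\cite{Kleene} or \cite[4D.3]{Moschovakis}. Item (2) is the usual normal form, with the witness in $\omega^\omega$ replaced by its graph. Being the graph of a total function is a $\Pi^0_2$ condition.

\subsection{Hausdorff Dimension}

Beyond the definition, we use only the following; see \cite[Chapters 2 and 4]{Falconer:book}.

\begin{fact}\label{fact:dim}\leavevmode
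\begin{enumerate}
\item A Lipschitz map does not increase Hausdorff dimension.
\item (Mass distribution principle.) Let $E\subseteq\R$ be Borel, and let $\mu$ be a Borel probability measure with $\mu(E)=1$. If there is a constant $C$ with $\mu(I)\le C|I|^a$ for all intervals~$I$, then $\dimH(E)\ge a$.
\end{enumerate}
\end{fact}

\subsection{A Small Comeagre Set}

The next set is the classical example of a comeagre null set. Let $(q_n)_{n\in\omega}$ be a computable list of the rationals in which each occurs infinitely often. Let $I_n$ be the open interval of length $2^{-n}$ centred at~$q_n$, and put
\[
  L=\bigcap_k\bigcup_{n\ge k}I_n.
\]
Then $L$ is $\Pi^0_2$ and $\Q\subseteq L$.

\begin{proposition}\label{prop:small}
$\dimH(L)=0$ and $\dimH(L\times[0,1])\le1$.
\end{proposition}

\begin{proof}
Let $\varepsilon>0$. For each $k$, the intervals $I_n$ with $n\ge k$ cover $L$, and each $I_n\times[0,1]$ is a union of $2^n$ squares of side $2^{-n}$. Both bounds follow, since
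\[
  \sum_{n\ge k}(2^{-n})^{\varepsilon}=\sum_{n\ge k}2^n(2^{-n})^{1+\varepsilon}\longrightarrow0\qquad\text{as }k\to\infty.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:baire}
For any reals $c_0,c_1,\dots$ there is an $x\in[1/2,1]$ such that $c_ix\in L$ for all~$i$.
\end{proposition}

\begin{proof}
Each set $\{x\in\R:c_ix\in L\}$ is a dense $G_\delta$: it is a dilate of $L$ if $c_i\ne0$, and it is all of $\R$ if $c_i=0$, because $0\in L$. By the Baire category theorem, the intersection of these sets is dense.
\end{proof}

\section{A set built on rays}

\begin{theorem}[{Greenberg and Turetsky~\cite[Theorem 3.1]{GT}}]\label{thm:main}
Some $\Pi^0_2$ set $B\subseteq[0,1]^2$ satisfies $\dimH(B)=1$, while $\dimH(\Proj_{\vec e}(B))=0$ whenever $\vec e$ is a hyperarithmetic direction.
\end{theorem}

\begin{remark}
The proof puts all of these projections inside the one set~$L$. A point of $L$ is within $2^{-n}$ of $q_n$ for infinitely many~$n$, and so has effective dimension~0. Thus, as in~\cite{GT}, the empty oracle witnesses the dimension of each projection.
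\end{remark}

The slopes that we use are provided by the next lemma.

\begin{lemma}\label{lem:slopes}
There are a $\Pi^0_2$ set $R\subseteq[0,1]$ and functions $\vec e_i\colon R\to S^1$, for $i\in\omega$, such that:
\begin{enumerate}
\item The functions $\vec e_i$ are computable on $R$, uniformly in~$i$;
\item For each $s\in R$, the list $\vec e_0(s),\vec e_1(s),\dots$ includes every hyperarithmetic direction; and
\item $\dimH(R)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemma~\ref{lem:slopes}]
On the rectangle $T=[1/2,1]\times[0,1]$, the function $\slope(x,y)=y/x$ is computable and Lipschitz. Define
\[
  B=\bigl\{p\in T:\ \slope(p)\in R\ \text{ and }\ \forall i\ \bigl[\,p\cdot\vec e_i(\slope(p))\in L\,\bigr]\bigr\}.
\]
The set of $p\in T$ with $\slope(p)\in R$ is $\Pi^0_2$, and on this set the maps $p\mapsto p\cdot\vec e_i(\slope(p))$ are uniformly computable. As $L$ is $\Pi^0_2$, so is~$B$.

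\begin{claim}\label{clm:proj}
If $\vec e$ is a hyperarithmetic direction, then $\Proj_{\vec e}(B)\subseteq L$.
\end{claim}

\begin{proof}
Let $p\in B$. By Lemma~\ref{lem:slopes}(2), $\vec e=\vec e_i(\slope(p))$ for some~$i$, so $p\cdot\vec e\in L$.
\end{proof}

\begin{claim}\label{clm:onto}
Every $s\in R$ is the slope of a point of~$B$.
\end{claim}

\begin{proof}
Apply Proposition~\ref{prop:baire} to the numbers $c_i=(1,s)\cdot\vec e_i(s)$, obtaining $x\in[1/2,1]$. The point $p=(x,sx)$ lies in $T$ and has slope~$s$, and $p\cdot\vec e_i(s)=c_ix\in L$ for all~$i$. So $p\in B$.
\end{proof}

By Claim~\ref{clm:proj} and Proposition~\ref{prop:small}, the projections of $B$ in hyperarithmetic directions have dimension~0. Taking $\vec e=(1,0)$ in that claim gives $B\subseteq L\times[0,1]$, so $\dimH(B)\le1$. By Claim~\ref{clm:onto}, $R$ is a Lipschitz image of~$B$, so $\dimH(B)\ge\dimH(R)=1$.
\end{proof}

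We finish by producing the set of slopes.

\begin{proof}[Proof of Lemma~\ref{lem:slopes}]
Let $S$ be the set of all $Y\in2^\omega$ that have every hyperarithmetic set as a column. There are only countably many hyperarithmetic sets, so $S$ is nonempty. Moreover, $Y\notin S$ if and only if some hyperarithmetic $X$ satisfies $\forall i\,[X\ne Y^{[i]}]$. By Fact~\ref{fact:kleene}(1), $S$ is therefore $\Sigma^1_1$, and by Fact~\ref{fact:kleene}(2) there is a nonempty $\Pi^0_2$ set $P$ with $S=\{Y:\exists W\,(Y,W)\in P\}$.

For an irrational $s\in[0,1]$, let $Y_s\oplus W_s$ be the sequence of binary digits of $s$ in the square positions $1,4,9,\dots$. Put
\[
  R=\{s\in[0,1]\setminus\Q:(Y_s,W_s)\in P\},\qquad \vec e_i(s)=\vec u\bigl(Y_s^{[i]}\bigr).
\]
The irrationals in $[0,1]$ form a $\Pi^0_2$ set on which binary expansion is computable. So $R$ is $\Pi^0_2$ and (1) holds. If $s\in R$ then $Y_s\in S$, which gives~(2).

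For (3), fix $(Y,W)\in P$. Choose a real in $[0,1]$ at random by writing $Y\oplus W$ in the square positions and independent fair bits in all the others, and let $\mu$ be its distribution. Since $\mu$ has no atoms, this real is almost surely irrational, so $\mu(R)=1$. At most $\sqrt m$ of the first $m$ digits are prescribed, so a dyadic interval of length $2^{-m}$ has measure at most $2^{-m+\sqrt m}$. An interval $I$ with $2^{-m-1}<|I|\le2^{-m}$ is covered by two such intervals. Hence, for each $a\in(0,1)$,
\[
  \mu(I)\le2^{1-m+\sqrt m}\le C_a|I|^a,
\]
where $C_a$ depends only on~$a$. By Fact~\ref{fact:dim}(2), $\dimH(R)\ge a$ for all such $a$, and so $\dimH(R)=1$.
\end{proof}

\end{document}
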